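\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}\Large\bf
Sharp regularity conditions for the asymptotics of the recurrence coefficients of generalized Jacobi weights
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
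\end{center}

\begin{abstract}
For a weight on $[-1,1]$ which is a product of algebraic singularities, jumps and an analytic factor $h$, the terms of order $1/n$ in the recurrence coefficients are given by a formula conjectured by Magnus. We determine exactly how much regularity this formula needs in quadratic mean: it holds if and only if polynomials of degree $n$ approximate $\log h$ within $o(n^{-1/2})$ in $L^2(\sqrt{1-x^2}\,dx)$. Infinitely many jumps are allowed. Under a mild condition at the endpoints we also give a necessary and sufficient condition for the pointwise error $o(1/n)$, which every absolutely continuous $h$ satisfies. Finally, for $h\in C^s$ we show that Vanlessen's expansion holds with error $O(n^{-s})$, and that this exponent is optimal. The main step is the local analysis of an extremal problem in the Hardy space.
\end{abstract}

\section{Introduction}

The weights studied in this paper are
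\begin{equation}\label{w}
w(x)=(1-x)^\alpha(1+x)^\beta h(x)\prod_\nu|x-x_\nu|^{2\lambda_\nu}e^{\pi\mu_\nu\operatorname{sgn}(x_\nu-x)},\qquad -1<x<1,
\end{equation}
with $\alpha,\beta>-1$. The points $x_\nu=\cos\theta_\nu$, $0<\theta_\nu<\pi$, are distinct and form a finite or countable set. The real numbers $\lambda_\nu>-1/2$ and $\mu_\nu$ are not both zero, only finitely many $\lambda_\nu$ are nonzero, and $\sum|\mu_\nu|<\infty$. About the positive factor $h$ we assume throughout only that
\begin{equation}\label{standing}
\text{$\log h$ is measurable and bounded, and is continuous at $\pm1$ and at each $x_\nu$.}
\end{equation}
We are interested in the coefficients of the recurrence
\[
xp_n(x)=a_{n+1}p_{n+1}(x)+b_np_n(x)+a_np_{n-1}(x),\qquad a_n>0,
\]
for the orthonormal polynomials of $w$.

Suppose for the moment that there are finitely many $x_\nu$ and no jumps. For regular $h$, Golinskii \cite{Go} showed that $a_n-1/2$ and $b_n$ are $O(1/n)$. For real analytic $h$, Vanlessen \cite{V} obtained complete expansions
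\begin{equation}\label{Vexp}
a_n\sim\frac12+\sum_{k\ge1}\frac{A_k(n)}{n^k},\qquad b_n\sim\sum_{k\ge1}\frac{B_k(n)}{n^k}.
\end{equation}
The coefficients, as constructed in \cite[Section 5]{V}, are polynomials in the $e^{\pm2in\theta_\nu}$. The first ones are
\begin{equation}\label{A1}
\begin{aligned}
A_1(n)&=-\tfrac12\textstyle\sum_\nu\lambda_\nu\sin\theta_\nu\cos(2n\theta_\nu-\Theta_\nu),\\
B_1(n)&=-\textstyle\sum_\nu\lambda_\nu\sin\theta_\nu\cos((2n+1)\theta_\nu-\Theta_\nu),
\end{aligned}
\end{equation}
where
\[
\Theta_\nu=\Bigl(\alpha+\lambda_\nu+\sum_{x_l>x_\nu}2\lambda_l\Bigr)\pi-\Bigl(\alpha+\beta+\sum_l2\lambda_l\Bigr)\theta_\nu
-\frac{\sin\theta_\nu}{\pi}\,\mathrm{p.v.}\!\int_{-1}^1\frac{\log h(t)}{\sqrt{1-t^2}}\frac{dt}{t-x_\nu}.
\]
Magnus \cite{M} had conjectured the terms of order $1/n$ for one singular point with a jump. Foulqui\'e Moreno, Mart\'inez-Finkelshtein and Sousa \cite{FMS} proved his conjecture for analytic $h$. Deift, Its and Krasovsky \cite{DIK} treated finitely many such points on the unit circle, again with an analytic factor, and noted that sufficiently smooth factors can be handled with different error terms. For even weights with one singularity at the origin, Nevai had obtained the $1/n$ term with a $C^1$ factor, see \cite[Section 1]{V}. Without interior singularities, finitely smooth $h$ have been studied by $\bar\partial$-methods \cite{Y,Tr}. For $h\in C^s$ and $\alpha,\beta=\pm1/2$ these give the error $O(n^{-s}\log n)$, and Trogdon \cite{Tr} expects the logarithm to be unnecessary.

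All of these are sufficient conditions. We ask for which $h$ the formula is true. Under (\ref{standing}) the principal value in $\Theta_\nu$ need not exist, so we write the phases differently. Let
\[
\log h(\cos\theta)\sim\sum_{m\ge0}v_m\cos m\theta,\qquad \log w(\cos\theta)\sim\sum_{m\ge0}\ell_m\cos m\theta .
\]
Let $\psi(\theta)\sim\sum\ell_m\sin m\theta$ be the conjugate function of $\log w(\cos\theta)$, and let $\psi_k(\theta)=\sum(1-1/k)^m\ell_m\sin m\theta$ be its Abel means. Put
\begin{equation}\label{Mk}
M_k=\sum_\nu\sqrt{\lambda_\nu^2+\mu_\nu^2}\,\sin\theta_\nu\cos\Bigl(k\theta_\nu+\psi_k(\theta_\nu)+\arg(\lambda_\nu+i\mu_\nu)+2\arg\Gamma(\lambda_\nu+i\mu_\nu)\Bigr),
\end{equation}
and define the errors $\eps_k$, $k\ge2$, by
\begin{equation}\label{law}
a_n=\frac12-\frac{M_{2n}+\eps_{2n}}{2n},\qquad b_n=-\frac{M_{2n+1}+\eps_{2n+1}}{n+1/2}.
\end{equation}
We check below that $\eps_k\to0$ is the formula of Magnus and Vanlessen. Our main result characterizes its validity in quadratic mean.

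\begin{theorem}\label{T1}
For every weight {\rm(\ref{w})} satisfying {\rm(\ref{standing})}, the following are equivalent as $N\to\infty$:
\begin{enumerate}
\item[\rm(i)] $\displaystyle\frac1N\sum_{k\le N}\eps_k^2\to0$;
\item[\rm(ii)] $\displaystyle N\sum_{n>N}\bigl((2a_n-1)^2+b_n^2\bigr)\to\sum_\nu(\lambda_\nu^2+\mu_\nu^2)(1-x_\nu^2)$;
\item[\rm(iii)] $\displaystyle N\sum_{m>N}(v_m-v_{m+2})^2\to0$.
\end{enumerate}
\end{theorem}

Condition (iii) says that the distance in $L^2(\sqrt{1-x^2}\,dx)$ from $\log h$ to the polynomials of degree $N$ is $o(N^{-1/2})$. It does not involve the singularities. It holds, for example, if $h$ is H\"older continuous with an exponent greater than $1/2$. The next theorem identifies the individual errors.

\begin{theorem}\label{T2}
If
\begin{equation}\label{reg}
N\sum_{m>N}v_m^2\to0,
\end{equation}
then
\begin{equation}\label{epsk}
\eps_k=-\frac k{2\pi}\int_0^\pi\Bigl(\sum_{m>k/2}v_m\cos m\theta\Bigr)\cos\bigl(k\theta+\psi(\theta)\bigr)\sin\theta\,d\theta+o(1).
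\end{equation}
If $h$ is continuous and of bounded variation in some neighborhoods of $\pm1$, then $\eps_k\to0$ if and only if {\rm(\ref{reg})} holds and the integral in {\rm(\ref{epsk})} is $o(1/k)$.
\end{theorem}

Any positive factor of bounded variation which is bounded away from zero equals, almost everywhere, a continuous one times a step function as in (\ref{w}). So part (a) of the following corollary covers all such factors.

\begin{corollary}\label{C}
Let $h$ be continuous and of bounded variation on $[-1,1]$.
\begin{enumerate}
\item[\rm(a)] The errors $\eps_k$ are bounded and tend to $0$ in quadratic mean.
\item[\rm(b)] If $h$ is absolutely continuous, then $\eps_k\to0$.
\item[\rm(c)] If $h$ is Dini continuous and there are finitely many $x_\nu$, then $\eps_k\to0$ if and only if $mv_m\to0$.
\end{enumerate}
\end{corollary}

For instance, $\eps_k\not\to0$ in (c) if $\log h(\cos\theta)$, $0\le\theta\le\pi$, is a ternary Cantor function rising on $[\pi/3,2\pi/3]$.

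Our last result concerns the higher order terms. For $s=l+\eta$ with $l$ an integer and $0<\eta\le1$, let $C^s$ be the class of functions whose $l$-th derivative is H\"older continuous with exponent $\eta$.

\begin{theorem}\label{T3}
Suppose that there are finitely many $x_\nu$ and that $h\in C^s[-1,1]$, where $s>1$. Then there is a real polynomial $p$ such that the coefficients $a_n^\circ,b_n^\circ$ of the weight {\rm(\ref{w})} with $e^p$ in place of $h$ satisfy
\begin{equation}\label{comp}
|a_n-a_n^\circ|+|b_n-b_n^\circ|=O(n^{-s}).
\end{equation}
In particular, if there are no jumps, then
\begin{equation}\label{exps}
a_n=\frac12+\sum_{1\le k<s}\frac{A_k(n)}{n^k}+O(n^{-s}),\qquad b_n=\sum_{1\le k<s}\frac{B_k(n)}{n^k}+O(n^{-s}),
\end{equation}
where $A_k,B_k$ are polynomials in the $e^{\pm2in\theta_\nu}$ and $A_1,B_1$ are given by {\rm(\ref{A1})}. The complete expansions {\rm(\ref{Vexp})} then hold for every $h\in C^\infty$. If $s$ is not an integer, then for any $\alpha,\beta,x_\nu,\lambda_\nu$ there is an $h\in C^s$ for which {\rm(\ref{exps})} fails with $o(n^{-s})$ in place of $O(n^{-s})$.
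\end{theorem}

It follows that the exponent cannot be increased for any $s>1$. For the recurrence coefficients on one interval, (\ref{comp}) also removes the logarithm mentioned above.

Let us compare (\ref{law}) with the known formulas. If there are finitely many $x_\nu$ and $h$ is Dini continuous, then conjugating the terms of $\log w(\cos\theta)$ one at a time gives
\[
\psi_k(\theta_\nu)=-\Theta_\nu-2\mu_\nu\log(2k\sin\theta_\nu)+2\sum_{l\ne\nu}\mu_l\log\left|\frac{\sin\frac12(\theta_\nu-\theta_l)}{\sin\frac12(\theta_\nu+\theta_l)}\right|+o(1).
\]
Without jumps, (\ref{Mk}) and (\ref{law}) therefore give (\ref{A1}). With one singular point they give the formula of Magnus as proved in \cite{FMS}.

\begin{remark}
Theorem \ref{T3} has no converse. Take $\alpha,\beta>0$, one singular point with $0<\lambda_1<1/4$ and $\mu_1=0$, and a constant $h$ with $\int w=1$. The Stieltjes transform $m$ of $w$ is bounded. Adding a small $t$ to $b_0$ preserves (\ref{Vexp}) and replaces $h$ by $h/|1+tm(x+i0)|^2$. If this were $C^1$ near $x_1$ for two nonzero values of $t$, then so would be $(\Im m)^2=\pi^2w^2$, which is false.
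\end{remark}

\begin{remark}
Conditions (iii) and (\ref{reg}) differ only at $\pm1$. If $h$ oscillates there so strongly that (iii) holds and (\ref{reg}) fails, then Theorem \ref{T1} applies, but we have no criterion for $\eps_k\to0$.
\end{remark}

We do not use Riemann--Hilbert problems, and the results for analytic weights enter only in passing from (\ref{comp}) to (\ref{exps}). We work instead with Szeg\H o's extremal problem, and several ideas come from its literature. The link between the prediction error and $L^2$ smoothness of the weight goes back to Ibragimov, see \cite{BG}. Inoue \cite{I} found $1/n$ laws for long memory processes. Relations between recurrence coefficients and the Fourier coefficients of the scattering function appear in \cite{GM,BIK}. The equivalence of (ii) and (iii) is a nonlinear analogue of Wiener's theorem on the atoms of a measure, and the damping of the endpoints in (iii) is familiar from the sum rules of Killip and Simon \cite{KS}.

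In Section 2 we pass to the unit circle and set up the extremal problem. In Section 3 we show that its residual splits into local contributions exactly when $h$ has the stated regularity. The local analysis needed for this is carried out in Section 4. The theorems are proved in Section 5.

\section{Extremal problem on the unit circle}

Integrals without a domain are over the unit circle $\T$ with respect to $d\theta/2\pi$, where $z=e^{i\theta}$. We write $\langle F,G\rangle=\int F\bar G$, $\hat F(k)=\langle F,z^k\rangle$, $\partial=-i\,d/d\theta$ and $\rho_n=1-1/n$. The space of polynomials of degree at most $n$ is $\PP_n$. Constants $C$ may depend on $w$, but never on $n$.

\subsection{Szeg\H o function and Szeg\H o recurrence}

Attach the exponents $\alpha+\frac12$, $\beta+\frac12$ and $\lambda_\nu\pm i\mu_\nu$ to the points $1$, $-1$ and $e^{\pm i\theta_\nu}$, respectively. List these points as $\zeta_1,\zeta_2,\dots$ and their exponents as $\kappa_1,\kappa_2,\dots$. Fix $J_0$ such that $\pm1$ and all points with $\Re\kappa_j\ne0$ have index at most $J_0$. We always take $J\ge J_0$. If the list is finite, ``$J\to\infty$'' means that $J$ is its length.

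Let $V=\log h(\cos\theta)$, let $\tilde V$ be its conjugate function, and let $f=(V+i\tilde V)/2\in H^2$. Put
\[
D_j=(1-\bar\zeta_jz)^{\kappa_j},\qquad g_J=f+\sum_{j>J}\kappa_j\log(1-\bar\zeta_jz),\qquad D=e^{g_J}D_1\cdots D_J .
\]
The function $\Re g_J$ is bounded uniformly in $J$ and is continuous at $\zeta_1,\dots,\zeta_J$. The function $D\in H^2$ is outer and does not depend on $J$. For $0<t<2\pi$ we have $|D_j(\zeta_je^{it})|^2=|1-e^{it}|^{2\Re\kappa_j}e^{(\pi-t)\Im\kappa_j}$. Hence $|D|^2$ is a constant multiple of $w(\cos\theta)|\sin\theta|$.

Let $\Phi_n$ and $\varphi_n$ be the monic and orthonormal polynomials of $|D|^2$ on $\T$. Let $\Phi_n^*=z^n\bar\Phi_n$ and $\varphi_n^*=z^n\bar\varphi_n$ on $\T$, and put $c_n=\overline{\Phi_n(0)}$ and $\tau_n=D(0)\varphi_n^*(0)$. The following facts hold for any outer $D\in H^2$ with $D(0)>0$, see \cite[Chapters 1, 2]{S}. We have $|c_n|<1$ for $n\ge1$, and
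\begin{equation}\label{szego}
\Phi_n=z\Phi_{n-1}+\bar c_n\Phi_{n-1}^*,\qquad\Phi_n^*=\Phi_{n-1}^*+c_nz\Phi_{n-1},\qquad\tau_n^2=\prod_{k>n}(1-|c_k|^2)\to1 .
\end{equation}
The functions $D\varphi_n$ form an orthonormal basis of $H^2$. If $\Pi_n$ is the orthogonal projection onto $D\PP_n$, then the residual of the best approximation to $1$ is
\begin{equation}\label{Rn}
R_n:=1-\Pi_n1=1-\tau_nD\varphi_n^*,\qquad\delta_n^2:=\|R_n\|_2^2=1-\tau_n^2=(1+o(1))\sum_{k>n}|c_k|^2 .
\end{equation}

Our weight is even, so the $c_k$ are real. The Geronimus relations \cite[Section 13.1]{S} read
\begin{equation}\label{ger}
4a_n^2=(1+c_{2n-2})(1-c_{2n-1}^2)(1-c_{2n}),\qquad 2b_n=c_{2n-1}(1-c_{2n})-c_{2n+1}(1+c_{2n}).
\end{equation}
Put $e_{2n}=2-4a_n$ and $e_{2n+1}=-2b_n$. Then
\begin{equation}\label{ek}
ke_k=4(M_k+\eps_k),\qquad e_k=c_k-c_{k-2}+O(c_k^2+c_{k-1}^2+c_{k-2}^2).
\end{equation}

On $\T$ we define
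\[
\Lambda=-2i\Im\log D,\qquad\Lambda_n(z)=-2i\Im\log D(\rho_nz),\qquad S=e^\Lambda=\bar D/D,\qquad E_n=\bar z^ne^{\Lambda_n},
\]
and we let $\gamma_j=\Gamma(1+\bar\kappa_j)/\Gamma(\kappa_j)$, so that $|\gamma_j|=|\kappa_j|$. Up to a real constant, $2\log D=\sum\ell_mz^m+\log(1-z^2)$. Pairing conjugate points and using dominated convergence in $j$, we get
\begin{equation}\label{phase}
(1-z^2)S=2|\sin\theta|e^{-i\psi(\theta)},\qquad\sum_j\gamma_j(1-\zeta_j^2)E_k(\zeta_j)=4M_k+o(1).
\end{equation}
Since $\Re f$ is bounded, $|D'/D|\le C/(1-|z|)$ in the disk. Therefore
\begin{equation}\label{Estep}
E_{k-1}=zE_k+O(1/k)\qquad\text{uniformly on $\T$.}
\end{equation}
A superscript $j$, as in $c_n^j,R_n^j,S^j,E_n^j$, denotes the same objects with $D_j$ in place of $D$.

\subsection{Smoothness and localization}

For $F\in L^2$ let $[F]^2=\limsup_n n\sum_{|k|>n}|\hat F(k)|^2$. Then (\ref{reg}) says $[V]=0$, and (iii) says $[(1-z^2)V]=0$. Summation by parts gives
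\begin{equation}\label{mult}
\limsup_{n\to\infty}\ n\sum_k\min(1,k^2/n^2)|\hat F(k)|^2\le3[F]^2 .
\end{equation}
For a smooth function $Q$ we have, with absolute constants,
\begin{equation}\label{diff}
[QF]\asymp\limsup_{t\to0}|t|^{-1/2}\bigl\|Q(z)\bigl(F(e^{it}z)-F(z)\bigr)\bigr\|_2 .
\end{equation}
Indeed, the increments of $Q$ are $O(t)$, so it suffices to take $Q=1$. One inequality is then (\ref{mult}), and the other follows by averaging Parseval's identity over $0<t<\pi/n$.

The increments of $\Re g_J$, $e^{-g_J}$ and $g_J$ are each bounded by a constant times the next. Also $Qg_J$ and $2Q\Re g_J$ have the same Fourier coefficients of large positive index if $Q$ is a polynomial. Hence $[Q\Re g_J]\asymp[Qe^{-g_J}]\asymp[Qg_J]$, uniformly in $J$. Since $[g_J-f]\le\sum_{j>J}|\kappa_j|$, it follows that
\begin{equation}\label{equiv}
[QV]=0\iff[Qe^{-g_J}]\to0\quad\text{as $J\to\infty$.}
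\end{equation}

For a sequence $X=(X_n)$ of functions on $\T$ let
\[
\|X\|_*=\limsup_{n\to\infty}\sqrt n\,\|X_n\|_2,
\]
and let $I_n^j(T)=\{\zeta_je^{it}:|t|\le T/n\}$. We call $X$ \emph{negligible at $\zeta_j$} if $\|X\one_{I^j(T)}\|_*=0$ for every $T$. We call $X$ \emph{localized at $\zeta_j$} if $|X_n(\zeta_je^{it})|\le\Omega(nt)$ for $|t|\le\pi$, with some $\Omega\in L^2(\mathbb R)$. Rescaling and dominated convergence show that such an $X$ has these properties.
\begin{enumerate}
\item[(L1)] $\|X\one_{\T\setminus I^j(T)}\|_*\to0$ as $T\to\infty$. So $X$ is negligible at the other points, and $n\langle X_n,Y_n\rangle\to0$ if $Y$ is localized at another point.
\item[(L2)] $\|uX\|_*=0$ if $u$ is uniformly bounded and negligible at $\zeta_j$.
\end{enumerate}

Let $K_a$ be the Poisson kernel of a point $a$ in the disk, so that $K_{\rho_n\zeta}(\zeta e^{it})\asymp n/(1+n|t|)^2$. For $j\le J$ and $a=\rho_n\zeta_j$, the continuity of $\Re g_J$ at $\zeta_j$ gives
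\begin{equation}\label{slow}
\int|g_J-g_J(a)|^2K_a=2\int|\Re g_J-\Re g_J(a)|^2K_a\to0 .
\end{equation}
The left side also tends to $0$ with $e^{\pm g_J}$ in place of $g_J$. For $z\in I_n^j(T)$ we have $K_{\rho_nz}\le C_TK_a$ and $K_a(z)\ge n/C_T$. Moreover, $\log(D/D_j)-g_J$ is analytic near $\zeta_j$. So the unimodular numbers $\sigma_{n,j}=E_n(\zeta_j)/E_n^j(\zeta_j)$ satisfy
\begin{equation}\label{sigma}
\sup_{I_n^j(T)}|E_n-\sigma_{n,j}E_n^j|\to0,\qquad\text{and $S-\sigma_{n,j}S^j$ is negligible at $\zeta_j$.}
\end{equation}

\section{Asymptotic analysis of the extremal problem}

Fix a polynomial $Q$ and put
\[
r_n=Q-\Pi_nQ,\qquad\EE=\sum_j|Q(\zeta_j)\kappa_j|^2 .
\]
We will use $Q=1-z^2$ for Theorem \ref{T1} and $Q=1$ for Theorem \ref{T2}. The following three lemmas are proved in Section 4.

\begin{lemma}\label{model}
For each $j$ we have $nc_n^j=\gamma_jE_n^j(\zeta_j)+O(1/n)$, and $R^j$ is localized at $\zeta_j$. Also $n\|R_n^j\|_2^2\to|\kappa_j|^2$, and $\|R_n^j-R_N^j\|_2^2\le C_j(N-n)/n^2$ for $N\ge n$.
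\end{lemma}

\begin{lemma}\label{poly}
Fix $J$, and let $d=d(z)$ be the distance from $z\in\T$ to $\{\zeta_1,\dots,\zeta_J\}$.
\begin{enumerate}
\item[\rm(a)] There are $P_n\in\PP_{n+\sqrt n}$ with $\|PD_1\cdots D_J-1+\sum_{j\le J}R^j\|_*=0$.
\item[\rm(b)] For every integer $l$ there are constants $C,L$ and, for large $n$, polynomials $q_n\in\PP_n$ such that on $\T$
\[
|q_n(D_1\cdots D_J)^l-1|\le\frac C{1+nd},\qquad|q_n(D_1\cdots D_J)^l|\ge C^{-1}\min(1,nd)^L .
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{local}
If $\|r\|_*<\infty$, then $n\langle r_n,R_n^j\rangle\to Q(\zeta_j)|\kappa_j|^2$ for each $j$.
\end{lemma}

The central result of the analysis is as follows.

\begin{proposition}\label{split}
The following are equivalent:
\[
\text{\rm(a)}\ \ [QV]=0;\qquad\text{\rm(b)}\ \ \|r\|_*^2\le\EE;\qquad\text{\rm(c)}\ \ \lim_{J\to\infty}\Bigl\|r-\sum_{j\le J}Q(\zeta_j)R^j\Bigr\|_*=0 .
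\]
\end{proposition}

\begin{proof}
Here the constants $C$ do not depend on $J$.

(a)$\Rightarrow$(b). Fix $\eta>0$. Let $q_n$ be the Fej\'er mean of $Qe^{-g_J}$ of degree $\lfloor\eta n\rfloor$, and write $q_ne^{g_J}=Q+u_n$. Then $|u_n|\le C$. By (\ref{mult}) and (\ref{equiv}), $\|u\|_*\le C\eta^{-1/2}[Qe^{-g_J}]\to0$ as $J\to\infty$. With $P_n$ from Lemma \ref{poly}(a), the function $q_nP_nD=(Q+u_n)P_nD_1\cdots D_J$ lies in $D\PP_{(1+2\eta)n}$ for large $n$. Using it as an approximation to $Q$, we get
\[
(1+2\eta)^{-1/2}\|r\|_*\le\Bigl\|Q\sum_{j\le J}R^j\Bigr\|_*+\|u\|_*+\sum_{j\le J}\|uR^j\|_* .
\]
The first term is at most $\sqrt\EE$, by Lemma \ref{model}, (L1) and (L2). Let $\Omega_j$ be the majorant of $R^j$. For every $K>0$ we have $\|uR^j\|_*\le K\|u\|_*+C\|\Omega_j\one_{\Omega_j>K}\|_{L^2(\mathbb R)}$, so $\|uR^j\|_*\to0$ as $J\to\infty$. Since also $\|uR^j\|_*\le C|\kappa_j|$, the last sum tends to $0$. Now let $\eta\to0$.

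(b)$\Rightarrow$(c). By Lemmas \ref{model} and \ref{local} and (L1),
\[
\Bigl\|r-\sum_{j\le J}Q(\zeta_j)R^j\Bigr\|_*^2=\|r\|_*^2-\sum_{j\le J}|Q(\zeta_j)\kappa_j|^2 .
\]

(c)$\Rightarrow$(a). Fix $J$, let $\eta_J$ be the seminorm in (c), and put $F=Qe^{-g_J}$. Take $q_n$ from Lemma \ref{poly}(b) with $l=-1$, and write $q_n/(D_1\cdots D_J)=1+u_n$. The function
\[
\xi_n=F-q_n\frac{\Pi_nQ}D=r_ne^{-g_J}(1+u_n)-Fu_n
\]
has the same Fourier coefficients as $F$ above $2n$, and $\|\xi\|_*<\infty$. Let $O_n(T)$ be the complement of $\bigcup_{j\le J}I_n^j(T)$. For large $T$ we have $|u_n|\le1$ on $O_n(T)$. So (L1) gives
\begin{equation}\label{off}
\limsup_{T\to\infty}\|\xi\one_{O(T)}\|_*\le C\eta_J .
\end{equation}

Choose a smooth $\chi$ with $0\le\chi\le1$, supported in $(2,8)$ and equal to $1$ on $[3,7]$. Put
\[
H_n=\sum_k\chi(k/n)\hat F(k)z^k,\qquad s_n=\sum_k\chi(k/n)|\hat F(k)|^2\ge\|H_n\|_2^2 .
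\]
Then $H_n$ is the convolution of $F$ with a kernel of mean zero and size $O(n/(1+n|t|)^2)$. On $I_n^j(T)$, $j\le J$, we therefore have $|H_n|\le C_T\int|F-F(\rho_n\zeta_j)|K_{\rho_n\zeta_j}$, which tends to $0$ by (\ref{slow}). Hence
\[
s_n=\langle\xi_n,H_n\rangle\le\|\xi_n\one_{O_n(T)}\|_2\sqrt{s_n}+o(1/n).
\]
With (\ref{off}) this gives $\limsup ns_n\le C\eta_J^2$. Summing over dyadic blocks, we find $[F]\le C\eta_J$. Now (a) follows from (\ref{equiv}).
\end{proof}

\section{Local analysis near the singularity $\zeta_j$}

\subsection{The weight with one singularity}

\begin{proof}[Proof of Lemma \ref{model}]
After a rotation, $\zeta_j=1$. In this proof we drop the index $j$, so that $D=(1-z)^\kappa$ with $\Re\kappa>-1/2$. The orthogonal polynomials of this weight go back to Askey, see \cite{R}:
\begin{equation}\label{hyp}
\Phi_n^*(z)=\frac{(1+\kappa+\bar\kappa)_n}{(1+\bar\kappa)_n}\,{}_2F_1(-n,\kappa;1+\kappa+\bar\kappa;1-z),\qquad c_n=\frac{(\kappa)_n}{(1+\bar\kappa)_n}.
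\end{equation}
Since $E_n(1)=n^{\kappa-\bar\kappa}$, Stirling's formula gives the first assertion. The two assertions on norms follow from (\ref{szego}) and (\ref{Rn}), because $\|R_n-R_N\|_2^2=\tau_N^2-\tau_n^2$.

Let $z=e^{it}$ with $0<|t|\le\pi$, and let $s_k=\overline{\Phi_k^*}/\Phi_k^*$. By (\ref{szego}), $\Phi_k^*/\Phi_{k-1}^*=1+c_ks_{k-1}z^k$, so $s_k-s_{k-1}=O(1/k)$. Also $c_{k+1}-c_k=O(k^{-2})$. Thus the sequence $c_ks_{k-1}$ has increments $O(k^{-2})$, and summation by parts gives
\[
\sum_{k>n}\log(1+c_ks_{k-1}z^k)=O\bigl(1/(n|t|)\bigr).
\]
Since $\Phi_k^*D\to1$ in $L^2$, we obtain
\begin{equation}\label{far}
\Phi_n^*D=\exp O\bigl(1/(n|t|)\bigr).
\end{equation}
For $n|t|\le1$ we have, with some $L$,
\begin{equation}\label{near}
C^{-1}(n|t|)^L\le|\Phi_n^*D|\le C(n|t|)^{\Re\kappa}.
\end{equation}
For the upper bound, note that the prefactor in (\ref{hyp}) is $O(n^{\Re\kappa})$, and that the series is bounded because $|(-n)_l(1-z)^l|\le1$. For the lower bound, apply (\ref{far}) in degree $N=\lceil1/|t|\rceil$ and use $|\Phi_N^*/\Phi_n^*|\le\prod_{n<k\le N}(1+C/k)$.

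Finally $R_n=1-\tau_n^2\Phi_n^*D$ with $\tau_n^2=1+O(1/n)$. So $R$ is localized, with $\Omega(s)=C/|s|$ for $|s|\ge1$ and $\Omega(s)=C(1+|s|^{\Re\kappa})$ for $|s|<1$.
\end{proof}

\subsection{Construction of the approximating polynomials}

\begin{proof}[Proof of Lemma \ref{poly}]
(a) By B\'ezout's identity there are polynomials $\chi_1,\dots,\chi_J$ with sum $1$ such that $\chi_j$ vanishes to any prescribed order at the points $\zeta_i$, $i\le J$, $i\ne j$. Then $\chi_j(\zeta_j)=1$. Let $U_j=D_1\cdots D_J/D_j$, and take the order so high that $\chi_j/U_j$ is $C^3$ on the closed disk. Its Taylor polynomial $q_{n,j}$ of degree $\lfloor\sqrt n\rfloor$ approximates it uniformly within $O(1/n)$. The polynomial $P_n=\sum_jq_{n,j}(1-R_n^j)/D_j$ satisfies
\[
P_nD_1\cdots D_J=1-\sum_j\chi_jR_n^j+O(1/n)\sum_j|U_j(1-R_n^j)|.
\]
The last sum is bounded in $L^2$, since $U_j$ is bounded near $\zeta_j$ and $R_n^j$ is bounded away from $\zeta_j$. By (L2), $\|(\chi_j-1)R^j\|_*=0$.

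(b) Choose an integer $m\ge0$ with $m+l\Re\kappa_j\ge0$ for all $j\le J$. Let $\Psi_j$ be the polynomial (\ref{hyp}) of index $\lfloor n/J\rfloor-m$ for the exponent $m+l\kappa_j$. By (\ref{far}) and (\ref{near}), $q_n=\prod_{j\le J}(1-\bar\zeta_jz)^m\Psi_j(\bar\zeta_jz)$ has both properties.
\end{proof}

\subsection{Matching with the residual}

\begin{proof}[Proof of Lemma \ref{local}]
Write $\zeta=\zeta_j$, $U=D/D_j$ and $J=\max(j,J_0)$. Choose a polynomial $p$ with $p(\zeta)=1$ such that $p/U$ is bounded, and put $F_n=U(\rho_n\zeta)p/U$. This is the product of $e^{g_J(\rho_n\zeta)-g_J}$ and a uniformly bounded factor which tends to $1$ as $n\to\infty$ and $z\to\zeta$. So the $F_n$ are uniformly bounded, and $\int|F_n-1|^2K_{\rho_n\zeta}\to0$ by (\ref{slow}).

Fix $0<\eta<1$. Let $m=\lfloor\eta n\rfloor$, $N=n+2m$ and $k_m=\frac1m\sum_{l=0}^{m-1}(\bar\zeta z)^l$. Since $|k_m|^2\le C_\eta K_{\rho_n\zeta}/n$, we have $\|k_m(F_n-1)\|_2=o(n^{-1/2})$. For large $n$, both $k_mF_n\Pi_nQ$ and $k_mQ(1-R_n^j)$ lie in $D_j\PP_N$, and so are orthogonal to $R_N^j$. Therefore
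\[
\langle k_mF_nr_n,R_N^j\rangle=\langle k_mF_nQ,R_N^j\rangle=\langle k_mQ,R_N^j\rangle+o(1/n)=\langle k_mQR_n^j,R_N^j\rangle+o(1/n).
\]
We simplify the two outer expressions in three steps. Replacing $R_N^j$ by $R_n^j$ costs $O(\sqrt\eta/n)$, by Lemma \ref{model}. Replacing $F_n$ by $1$ and $Q$ by $Q(\zeta)$ then costs $o(1/n)$, by (L2). Since $|k_m(\zeta e^{it})-1|\le\min(2,m|t|)$, replacing $k_m$ by $1$ costs at most $Cn^{-1}\|\min(2,\eta|s|)\Omega_j(s)\|_{L^2(\mathbb R)}$. Letting $n\to\infty$ and then $\eta\to0$, we get $\langle r_n,R_n^j\rangle=Q(\zeta)\|R_n^j\|_2^2+o(1/n)$.
\end{proof}

\section{Asymptotics of the recurrence coefficients}

\subsection{Proof of Theorem \ref{T1}}

In this subsection $Q=1-z^2$, so that $\EE=8\sum_\nu(\lambda_\nu^2+\mu_\nu^2)(1-x_\nu^2)$. For a sequence of numbers write $|x|_n=(\sum_{k>n}|x_k|^2)^{1/2}$. We compare $e_k$ with
\[
\tilde e_k=\langle Q,D\varphi_k\rangle\qquad\text{and}\qquad\mathfrak m_k=4M_k/k .
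\]
Note that $|\tilde e|_n=\|r_n\|_2$. We cannot assume that $\delta_n=O(n^{-1/2})$, since $h$ may be irregular near $\pm1$. The next lemma deals with this.

\begin{lemma}\label{ee}
If one of $|e|_n$ and $|\tilde e|_n$ is $O(n^{-1/2})$, then $|e-\tilde e|_n=o(n^{-1/2})$.
\end{lemma}

\begin{proof}
Put $c_k'=c_k-c_{k-2}$ and $G_l=\Phi_l^*D/D(0)$, so that $G_l(0)=1$ and $G_l\to1$ in $H^2$. By (\ref{szego}), modulo $z^3H^2$,
\begin{align*}
D\varphi_k&\equiv\tau_k(c_kG_{k-1}+c_{k-1}zG_{k-2}+c_{k-2}z^2G_{k-3}),\\
G_l-G_{l-1}&\equiv c_l(c_{l-1}zG_{l-2}+c_{l-2}z^2G_{l-3}).
\end{align*}
Summing the second relation shows that $\hat G_l(1)$ and $\hat G_l(2)$ are $O(\delta_{l-2}^2)$. The first relation then gives
\begin{equation}\label{e1}
|\tilde e-c'|_n\le C\delta_{n-3}^3 .
\end{equation}
For $k\ge n-1$ we have $c_k^2=-\sum_{l\ge1}c_{k+2l}'(c_{k+2l}+c_{k+2l-2})\le C\delta_{n-3}|c'|_n$. So (\ref{ek}) gives
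\begin{equation}\label{e2}
|e-c'|_n\le C\delta_{n-3}^{3/2}|c'|_n^{1/2}.
\end{equation}

We claim that, with $y_n=|\tilde e|_n+n^{-1/2}$,
\begin{equation}\label{e3}
\delta_{2n-3}^3=o(y_n).
\end{equation}
Fix $0<\eta<1$ and let $m=\lceil\eta y_n^{-2/3}\rceil$, so that $m\to\infty$ and $m=O(n^{1/3})$. Write $1=Qs_m+k_m$ with $k_m=\frac1m\sum_{l=0}^{m-1}z^{2l}$. Then $s_m\in\PP_{2m}$, $|s_m|\le m$ and $|k_m|^2\le C(K_{\rho_m}+K_{-\rho_m})/m$. Let $g=g_{J_0}$, and let $p_m\in\PP_1$ interpolate $e^{-g}$ at $\pm\rho_m$. By (\ref{slow}), $\|k_m(1-p_me^g)\|_2=o(m^{-1/2})$. Take $q_n$ from Lemma \ref{poly}(b) with $J=J_0$ and $l=1$, so that $\|q_nD-e^g\|_2=O(n^{-1/2})$. For large $n$, the function $s_m\Pi_nQ+k_mp_mq_nD$ lies in $D\PP_{2n-3}$. Its distance to $1$ is at most
\[
m\|r_n\|_2+o(m^{-1/2})+O(n^{-1/2})\le(\eta+o(1))y_n^{1/3}.
\]
As $\eta$ is arbitrary, (\ref{e3}) follows.

By (\ref{e1}) and (\ref{e2}), $|\tilde e|_n\le2|e|_n+C\delta_{n-3}^3$. If $|e|_n=O(n^{-1/2})$, then (\ref{e3}) gives $y_{2n}\le Cn^{-1/2}+y_n/2$ for large $n$, and hence $y_n=O(n^{-1/2})$. So under either hypothesis $|\tilde e|_n=O(n^{-1/2})$, and $\delta_n^3=o(n^{-1/2})$ by (\ref{e3}). The lemma now follows from (\ref{e1}) and (\ref{e2}).
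\end{proof}

\begin{lemma}\label{em}
If $[QV]=0$, then $|\tilde e-\mathfrak m|_n=o(n^{-1/2})$.
\end{lemma}

\begin{proof}
The function $QR_k-r_{k+2}=\Pi_{k+2}(QR_k)$ has norm at most $2\delta_k$, and is orthogonal to $z^lD$ for $2\le l\le k$. It is therefore a combination of the four orthonormal functions $D\varphi_{k+2}$, $D\varphi_{k+1}$, $D\varphi_k^*$ and $zD\varphi_{k-1}^*$. By (\ref{szego}) their moduli on $\T$ are comparable, so
\[
|QR_k-r_{k+2}|\le C\delta_k(1+|R_k|).
\]
Let $\zeta_j\ne\pm1$. Since $Q(\zeta_j)\ne0$, $\delta_k\to0$ and $\|r\|_*<\infty$, this inequality shows first that $\|R\one_{I^j(T)}\|_*<\infty$, and then that $QR_k-r_{k+2}$ is negligible at $\zeta_j$. By Proposition \ref{split}(c) and Lemma \ref{model}, $R-R^j$ is negligible at $\zeta_j$. Now $\tau_kD\varphi_k=z^k\bar S(1-\bar R_k)$. So by (\ref{sigma}) and (L2), $D\varphi_k-\bar\sigma_{k,j}D_j\varphi_k^j$ is negligible at $\zeta_j$ as well. Hence, with $I=I_n^j(T)$ and uniformly for $n<k\le2n$,
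\[
\langle R_n^j\one_I,D\varphi_k\rangle=\sigma_{k,j}\langle R_n^j\one_I,D_j\varphi_k^j\rangle+o(1/n).
\]
By Bessel's inequality, dropping $\one_I$ changes each side by a sequence in $k$ of $\ell^2$ norm at most $\|R_n^j\one_{\T\setminus I}\|_2$. Moreover $\langle R_n^j,D_j\varphi_k^j\rangle=\tau_k^jc_k^j$ for $k>n$. Letting $T\to\infty$ and using Lemma \ref{model}, we obtain
\[
\sum_{n<k\le2n}\bigl|\langle R_n^j,D\varphi_k\rangle-\gamma_jE_k(\zeta_j)/k\bigr|^2=o(1/n).
\]
For $k>n$ we have $\tilde e_k=\langle r_n,D\varphi_k\rangle$. So Proposition \ref{split}(c), Bessel's inequality and (\ref{phase}) give $\sum_{n<k\le2n}|\tilde e_k-\mathfrak m_k|^2=o(1/n)$. Now sum over dyadic blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The three conditions say, in order, that $|e-\mathfrak m|_n=o(n^{-1/2})$, that $n|e|_n^2\to\EE$, and that $[QV]=0$.

By (\ref{Estep}) and summation by parts, $\sum_{k>n}E_k(\zeta_i)\overline{E_k(\zeta_j)}/k^2=O(n^{-2})$ for fixed $i\ne j$. Since $\sum|\gamma_j|<\infty$, (\ref{phase}) gives $n|\mathfrak m|_n^2\to\EE$. So (i) implies (ii). If (ii) holds, then $\|r\|_*^2=\EE$ by Lemma \ref{ee}, and Proposition \ref{split} gives (iii). If (iii) holds, then Lemmas \ref{em} and \ref{ee} give (i).
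\end{proof}

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C}}

To pass from $L^2$ information to a single coefficient, we express $c_n$ by an identity in which $R_n$ enters quadratically.

\begin{proposition}\label{point}
If $[V]=0$, then $\displaystyle nc_n=\sum_j\gamma_jE_n(\zeta_j)+\int V\,\partial E_n+o(1)$.
\end{proposition}

\begin{proof}
By (\ref{Rn}), $(1-R_n)\bar z^nS=\tau_n\overline{D\varphi_n}$. Multiply by $1+R_n$ and integrate. Since $R_n\perp D\varphi_n$, this gives
\begin{equation}\label{id1}
\tau_n^2c_n=\hat S(n)-\int R_n^2\bar z^nS .
\end{equation}
Put $\Delta_n=\Lambda-\Lambda_n$ and $Y_n=\partial\Lambda_n/n$. In the sense of distributions, $\partial\bigl(e^{\Lambda_n}(1+\Delta_n)\bigr)=e^{\Lambda_n}(\partial\Lambda+nY_n\Delta_n)$. Hence
\begin{equation}\label{id2}
n\hat S(n)=\int E_n\,\partial\Lambda+n\int E_n\bigl(e^{\Delta_n}-1-\Delta_n+Y_n\Delta_n\bigr),
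\end{equation}
where the first integral is the pairing of a distribution with a smooth function. Comparing Fourier coefficients, we find
\[
\partial\Lambda=\sum_j\kappa_j\boldsymbol\delta_{\zeta_j}-\partial V+\sum_{k\ge0}y_k\bar z^k .
\]
Here $\boldsymbol\delta_\zeta$ is the unit mass at $\zeta$, $y_0=-\sum_j\kappa_j$, and $y_k=\sum_j(\bar\kappa_j-\kappa_j)\zeta_j^k-2k\hat V(-k)$ for $k\ge1$. Integration by parts gives $\int E_n\bar z^k=\frac n{n+k}\int E_nY_n\bar z^k$. Put
\[
Z_n=\sum_{k\ge0}\frac{y_k\bar z^k}{n+k},\qquad X_n=(\Delta_n,Y_n,Z_n,R_n),
\]
and $\NN(\Delta,Y,Z,R)=e^\Delta-1-\Delta+Y(\Delta+Z)-R^2e^\Delta$. Then (\ref{id1}) and (\ref{id2}) combine to
\begin{equation}\label{id3}
n\tau_n^2c_n=\sum_j\kappa_jE_n(\zeta_j)+\int V\,\partial E_n+n\int E_n\NN(X_n).
\end{equation}
This identity also holds for $D_j$ in place of $D$. In that case Lemma \ref{model} evaluates the last term:
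\begin{equation}\label{id4}
n\int E_n^j\NN(X_n^j)=(\gamma_j-\kappa_j)E_n^j(\zeta_j)+o(1).
\end{equation}

At $z=\zeta_je^{it}$, the functions $\Delta_n^j,Y_n^j,Z_n^j$ are bounded by $C|\kappa_j|\log(1+1/(n|t|))$. For the first two this follows from $\log D_j=\kappa_j\log(1-e^{it})$. For the third, split the series at $k=1/|t|$ and sum the tail by parts. So $X^j$ is localized at $\zeta_j$. Each of $\Delta,Y,Z$ is the sum over $j$ of these contributions and of a contribution from $V$. By (\ref{mult}), the latter has $\|\cdot\|_*\le C[V]=0$. Together with Proposition \ref{split} for $Q=1$, this shows that
\begin{equation}\label{Xsplit}
\Bigl\|X-\sum_{j\le J}X^j\Bigr\|_*\to0\qquad\text{as $J\to\infty$.}
\end{equation}
In particular, $X-X^j$ is negligible at $\zeta_j$.

On vectors with purely imaginary first component, $|\NN(X)|\le C|X|^2$ and
\[
|\NN(X+X')-\NN(X)|\le C(|X|+|X'|)|X'|+|X|^2\min(2,|X'|).
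\]
By (L2) and (\ref{sigma}) it follows that
\[
n\int_{I_n^j(T)}\bigl|E_n\NN(X_n)-\sigma_{n,j}E_n^j\NN(X_n^j)\bigr|\,d\theta\to0 .
\]
By (\ref{Xsplit}) and (L1), the contribution to $n\int|\NN(X_n)|$ from outside the arcs $I_n^j(T)$, $j\le J$, vanishes as $n$, $T$ and $J$ tend to infinity in this order. So does the contribution to $n\int|\NN(X_n^j)|$ from outside $I_n^j(T)$. By (\ref{id4}), the last term of (\ref{id3}) is therefore $\sum_j(\gamma_j-\kappa_j)E_n(\zeta_j)+o(1)$. Finally $n(1-\tau_n^2)c_n\to0$, because $n\delta_n^2$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume $[V]=0$. Let $n/3\le N\le2n/3$, and split the Fourier series of $V$ as $V_{\le N}+V_{>N}$ according to the modulus of the frequency. By (\ref{mult}), $\|V_{>N}\|_2=o(n^{-1/2})$ and $\|\partial V_{\le N}\|_2=o(n^{1/2})$. By (\ref{Xsplit}), $\|\Delta_n\|_2$ and $\|Y_n\|_2$ are $O(n^{-1/2})$.

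The integral $\int V_{\le N}\partial E_n=-\int E_n\partial V_{\le N}$ involves only Fourier coefficients of $e^{\Lambda_n}$ of index at least $n/3$. Their $\ell^2$ norm is at most $3\|Y_n\|_2$, so this integral is $o(1)$. Next, $\partial E_n=n(Y_n-1)E_n$ and $|E_n-\bar z^nS|\le|\Delta_n|$. Hence Proposition \ref{point} gives
\[
c_n=\frac1n\sum_j\gamma_jE_n(\zeta_j)-\int V_{>N}\bar z^nS+o(1/n).
\]
In particular $c_n^2=o(1/n)$. We apply this with $n=k$ and $n=k-2$, in both cases with $N=k/2$. Then (\ref{ek}), (\ref{phase}) and (\ref{Estep}) give
\[
4\eps_k=-k\int V_{>k/2}\,\bar z^k(1-z^2)S+o(1).
\]
By (\ref{phase}) this is (\ref{epsk}), since $V$ is even and $\psi$ is odd.

A continuous function $F$ of bounded variation has $[F]=0$ by (\ref{diff}), since its increments are $o(1)$ in $L^\infty$ and $O(t)$ in $L^1$. Under the endpoint hypothesis we thus have $[\chi V]=0$ for a smooth cutoff $\chi$ equal to $1$ near $\pm1$. If $\eps_k\to0$, then $[(1-z^2)V]=0$ by Theorem \ref{T1}, and so $[(1-\chi)V]=0$ by (\ref{diff}). Thus (\ref{reg}) is necessary, and the criterion follows from (\ref{epsk}).
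\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We have just seen that $[V]=0$. Since $\int V\partial E_k=\frac i{2\pi}\int_{-\pi}^\pi E_k\,dV$ is bounded, Proposition \ref{point} gives
\begin{equation}\label{cO}
c_k=O(1/k).
\end{equation}
With (\ref{ek}) and Theorem \ref{T1} this proves (a).

In case (b), $e^{\Lambda_k}\to S$ almost everywhere by Fatou's theorem. In case (c) this holds at every point other than the $\zeta_j$. So in both cases it holds $|dV|$-almost everywhere. Proposition \ref{point}, (\ref{ek}), (\ref{phase}) and (\ref{Estep}) then give
\[
4\eps_k=\frac i{2\pi}\int_{-\pi}^\pi e^{-ik\theta}(1-z^2)S\,dV+o(1).
\]
The measures $(1-z^2)S\,dV$ and $dV$ are mutually absolutely continuous. If the Fourier coefficients of a measure tend to $0$ as $k\to+\infty$, then so do those of its product with any integrable function, as one sees by approximating that function by trigonometric polynomials. Hence $\eps_k\to0$ if and only if $kv_k\to0$. This proves (c), and (b) follows from the Riemann--Lebesgue lemma.
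\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $J$ be the number of points $\zeta_j$, and let $d$ be the distance to these points. Derivatives are taken in $\theta$.

\medskip\noindent\emph{Step 1: choice of $p$.}
If $s$ is not an integer, then $\tilde V\in C^s$ by Privalov's theorem. If $s$ is an integer, then $\tilde V^{(s)}\in L^4$ by the theorem of M.~Riesz. Choose a real trigonometric polynomial which has the same derivatives of orders $0\le l<s$ as $\tilde V$ at every $\zeta_j$. By symmetry it can be taken odd. It is then the conjugate of $p(\cos\theta)$ for a real polynomial $p$. We mark objects belonging to $e^p$ by $\circ$. The difference $\phi=\tilde V-\tilde V^\circ$ satisfies $S=S^\circ e^{-i\phi}$. By Taylor's formula in the first case and Hardy's inequality in the second, for $0\le l\le s$,
\begin{equation}\label{flat}
d^{\,l-s}\phi^{(l)}\in L^\infty\ \text{ if $s\notin\mathbb N$},\qquad d^{\,l-s}\phi^{(l)}\in L^4\ \text{ if $s\in\mathbb N$}.
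\end{equation}
By (\ref{cO}), $c_k$ and $c_k^\circ$ are $O(1/k)$. From now on $n$ is large, and we write $G=D\varphi_n^*$ and $H=D\varphi_n$. Note that $\|G-1\|_2^2=2-2\tau_n=O(1/n)$.

\medskip\noindent\emph{Step 2: a modification near the singular points.}
Let $\phi_n=\chi_n\phi$, where $\chi_n$ is smooth and even, equals $0$ for $d\le1/n$ and $1$ for $d\ge2/n$, and has $\chi_n^{(l)}=O(n^l)$. Let $u$ be the even function of mean zero whose conjugate is $\phi-\phi_n$. By (\ref{flat}), $\|u\|_2=O(n^{-s})$ and $\|u'\|_2=O(n^{1-s})$, so $\|u\|_\infty=O(n^{1/2-s})$. We mark objects belonging to the weight $|D|^2e^{-u}$ by $\sharp$. Then $S^\sharp=S^\circ e^{-i\phi_n}$ and $D^\sharp(0)=D(0)$. With $\vartheta=\tau_n^\sharp/\tau_n$, orthogonality gives
\[
\vartheta-\vartheta^{-1}=\int\varphi_n\overline{\varphi_n^\sharp}\bigl(|D|^2-|D^\sharp|^2\bigr),\qquad
\vartheta c_n^\sharp-\vartheta^{-1}c_n=\int\varphi_n^*\overline{\varphi_n^\sharp}\bigl(|D|^2-|D^\sharp|^2\bigr).
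\]
Both integrals are bounded by $C\int|GG^\sharp u|\le C(\|u\|_2+\|u\|_\infty\|G-1\|_2)$. Hence
\begin{equation}\label{sharp}
\tau_n^\sharp/\tau_n=1+O(n^{-s}),\qquad c_n^\sharp=c_n+O(n^{-s}).
\end{equation}

\medskip\noindent\emph{Step 3: a Wronskian identity.}
The function $\varphi_n^*|D|^2$ lies in $L^q$ for some $q>1$, and its Fourier coefficients of indices $1,\dots,n$ vanish. So we can define functions of the second kind $\cA,\cB$ by
\[
\varphi_n^*|D|^2=\bar D\cA+z^nD\cB,\qquad D\bar\cA\in H^q,\quad D\cB\in zH^q .
\]
Then $G=\cA+z^n\bar S\cB$, $\bar H=\bar z^nS\cA+\cB$ and $\int\bar D\cA=1/\varphi_n^*(0)$. We do this for the weights $\circ$ and $\sharp$. Substitution gives
\[
\overline{H^\sharp}\cA^\circ-\overline{H^\circ}\cA^\sharp-G^\circ\cB^\sharp+G^\sharp\cB^\circ
=\bar z^n(S^\sharp-S^\circ)\cA^\circ\cA^\sharp+z^n\overline{(S^\sharp-S^\circ)}\,\cB^\circ\cB^\sharp .
\]
The ratio $D^\sharp/D^\circ$ and its inverse are in $H^\infty$. So the first two terms on the left lie in $\overline{H^q}$, and the last two lie in $zH^q$. Integrating, we get
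\begin{equation}\label{wr}
\frac{\tau_n^\sharp}{\tau_n^\circ}c_n^\sharp-\frac{\tau_n^\circ}{\tau_n^\sharp}c_n^\circ
=\int\Bigl(\bar z^n(S^\sharp-S^\circ)\cA^\circ\cA^\sharp+z^n\overline{(S^\sharp-S^\circ)}\,\cB^\circ\cB^\sharp\Bigr).
\end{equation}

\medskip\noindent\emph{Step 4: bounds for $\cA$ and $\cB$.}
The functions $|D^\circ|$, $|D^\sharp|$ and $|D_1\cdots D_J|$ are comparable, uniformly in $n$. Take $q_1,q_2\in\PP_{n/2}$ from Lemma \ref{poly}(b), with $l=-1$ and $l=2$ respectively. For a large integer $L$, the polynomial $P=q_1q_2$ satisfies
\[
C^{-1}|\omega|\le|PD^\circ|\le C,\qquad\text{where}\quad\omega=\prod_j\Bigl(\frac{1-\bar\zeta_jz}{1-\rho_n\bar\zeta_jz}\Bigr)^L .
\]
For $F\in\PP_{2n}$ we have $|q_1F|^2\le(3n+1)\|q_1F\|_2^2\le Cn\|FD^\circ\|_2^2$ on $\T$. So $|q_1|^2\sum_{k\le2n}|\varphi_k^\circ|^2\le Cn$. By (\ref{szego}) and (\ref{cO}), $|\varphi_k^\circ|\asymp|\varphi_n^\circ|$ for $n\le k\le2n$. Hence $|q_1\varphi_n^\circ|\le C$, and so $|PD^\circ G^\circ|\le C$.

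For either weight,
\[
P\bar D(G-1)=P\bar D(\cA-1)+z^nPD\cB .
\]
The first term on the right has frequencies at most $n$, and the second has frequencies greater than $n$. The left side tends to $0$ in $L^2$. For the weight $\circ$ it is also bounded, and so tends to $0$ in $L^4$. The Riesz projection is bounded on both spaces, and $\bar\cA,\cB$ belong to the Smirnov class. Therefore $\omega(\bar\cA-1)$ and $\omega\cB$ tend to $0$ in $H^2$ for $\sharp$, and in $H^4$ for $\circ$. It follows that
\begin{equation}\label{AB}
\omega^2\bigl(\overline{\cA^\circ\cA^\sharp}-1\bigr)\to0\quad\text{and}\quad\omega^2\cB^\circ\cB^\sharp\to0\qquad\text{in $H^{4/3}$.}
\end{equation}

\medskip\noindent\emph{Step 5: proof of {\rm(\ref{comp})} and {\rm(\ref{exps})}.}
Let
\[
F_n=(S^\sharp-S^\circ)/\bar\omega^2=(e^{-i\phi_n}-1)S^\circ/\bar\omega^2 .
\]
This function vanishes for $d\le1/n$. For $d\ge1/(2n)$, the $l$-th derivatives of $S^\circ/\bar\omega^2$ and $\chi_n$ are $O(d^{-l})$ for every $l$. If $s$ is an integer, then (\ref{flat}) and the product and chain rules give $\|F_n^{(s)}\|_4\le C$. If $s$ is not an integer, they give $|F_n^{(l)}|\le Cd^{s-l}$ for $l<s$, and a uniform $C^s$ bound on each arc whose length is at most its distance to the $\zeta_j$. These two bounds together imply $\|F_n\|_{C^s}\le C$. In both cases Jackson's theorem provides a trigonometric polynomial $T_n$ of degree less than $n$ with $\|F_n-T_n\|_4=O(n^{-s})$.

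The right side of (\ref{wr}) equals
\[
\int F_n\,\overline{z^n\omega^2}+\int F_n\,\overline{z^n\omega^2}\,(\cA^\circ\cA^\sharp-1)+\int\bar F_n\,z^n\omega^2\cB^\circ\cB^\sharp .
\]
By analyticity, $F_n$ may be replaced by $F_n-T_n$ in each integral. So the first is $O(n^{-s})$, and the other two are $o(n^{-s})$ by (\ref{AB}). Thus
\begin{equation}\label{lin}
\frac{\tau_n^\sharp}{\tau_n^\circ}c_n^\sharp-\frac{\tau_n^\circ}{\tau_n^\sharp}c_n^\circ=\int\bar z^n(S^\sharp-S^\circ)+o(n^{-s})=O(n^{-s}).
\end{equation}
With (\ref{sharp}), (\ref{cO}) and the product formula in (\ref{szego}), this gives
\[
|c_n-c_n^\circ|\le Cn^{-s}+\frac Cn\sum_{k>n}\frac{|c_k-c_k^\circ|}k .
\]
So a bound $c_n-c_n^\circ=O(n^{-t})$ improves itself to $O(n^{-\min(s,t+1)})$. Starting from $t=1$, we reach $c_n-c_n^\circ=O(n^{-s})$ and $\tau_n/\tau_n^\circ=1+O(n^{-s})$. Now (\ref{ger}) gives (\ref{comp}).

If there are no jumps, (\ref{exps}) follows from (\ref{Vexp}) for the analytic factor $e^p$. The last term of $\Theta_\nu$ is $-\tilde V(\theta_\nu)$, which is the same for $h$ and $e^p$. A polynomial in the $e^{\pm2in\theta_\nu}$ which tends to $0$ as $n\to\infty$ vanishes for all $n$. So the coefficients in (\ref{exps}) are unique and do not depend on $s$. This gives (\ref{Vexp}) for $h\in C^\infty$.

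\medskip\noindent\emph{Step 6: sharpness.}
Let $s\notin\mathbb N$. Let $\chi\not\equiv0$ be a smooth real even function vanishing near all $\zeta_j$. Define $h$ by
\[
\tilde V=\phi=\chi(\theta)\sum_{l\ge1}N_l^{-s}\sin N_l\theta,
\]
with integers $N_{l+1}\ge(l+1)N_l$ to be chosen. This lacunary series is in $C^s$, and hence so is $V$. Since $\tilde V=0$ near $\pm1$, the even function $V$ is analytic there. So $h\in C^s[-1,1]$. We may take $p=0$, and the weight $\sharp$ is the original weight for large $n$. With $Q=1-z^2$, (\ref{lin}) and (\ref{ger}) give
\[
e_k-e_k^\circ=\int\bar z^kQS^\circ(e^{-i\phi}-1)+o(k^{-s}).
\]
Let $\Xi=QS^\circ\chi$ and fix $m$ with $\hat\Xi(m)\ne0$. Let $\phi_{<l}$ be the sum of the terms of $\phi$ with index less than $l$. Uniformly on $\T$,
\[
QS^\circ(e^{-i\phi}-1)=QS^\circ(e^{-i\phi_{<l}}-1)-\tfrac12N_l^{-s}\,\Xi e^{-i\phi_{<l}}\bigl(z^{N_l}-\bar z^{N_l}\bigr)+o(N_l^{-s}).
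\]
The functions $QS^\circ(e^{-i\phi_{<l}}-1)$ and $\Xi e^{-i\phi_{<l}}$ are $C^\infty$ and do not depend on $N_l$. So we can choose the $N_l$ inductively so large that, for $k=N_l+m$,
\[
e_k-e_k^\circ=-\tfrac12N_l^{-s}\Bigl(\int\bar z^m\,\Xi e^{-i\phi_{<l}}+o(1)\Bigr).
\]
If $N_1$ is large, all $\phi_{<l}$ are uniformly small, and the integral stays away from $0$. Hence $e_k-e_k^\circ$ is not $o(k^{-s})$. For the weight $\circ$ the remainders in (\ref{exps}) are $o(n^{-s})$, by (\ref{Vexp}). So they cannot both be $o(n^{-s})$ for $w$. \qed

\end{document}
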